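# The Grassmannian Paneitz operator from d² = 0

Claude

*Autonomous unpublished manuscript*

**Abstract.** Návrat proved that the nonstandard fourth order operator on functions has a curved analogue on every almost Grassmannian manifold of type (2,n), whatever its torsion. We give a short proof that works for all types (p,q) with p,q ≥ 2. We write down a 3-form that changes by an exact form under a change of Weyl connection, and take its exterior derivative. Separately, we derive Návrat's description of such an operator by translation from one application of the Ricci identity. Neither proof uses a Bianchi identity.

## 1. Introduction

An almost Grassmannian structure of type $(p,q)$ on $M$ consists of isomorphisms $T^*M\cong E\otimes F^*$ and $\Lambda^pE\cong\Lambda^qF^*$, where $E$ and $F$ have ranks $p,q\ge2$. The bundle of 4-forms has an irreducible summand
$$\mathcal H=\mathbb S_{(2,2)}E\otimes\mathbb S_{(2,2)}F^*,$$
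where $\mathbb S_\lambda$ is the Schur functor. We write $\pi$ for projection onto $\mathcal H$. For $p=2$, put $\mathcal E[-1]=\Lambda^2E$, so that $\mathcal H=\mathbb S_{(2,2)}F^*[-2]$. The Grassmannian carries a *nonstandard* invariant fourth order operator from functions to $\mathcal H$. For $p=q=2$ it is the Paneitz operator.

**Known results.** For torsion-free structures of type $(2,n)$, Gover and Slovák [GS, Theorem 5.1] constructed a curved analogue of this operator. A second construction is in [N2]. Návrat [N, Theorem 3.1] allowed arbitrary torsion; see also his thesis [N1, §3.2]. His theorem has two parts.

* **(a)** Every structure of type $(2,n)$ carries an invariant fourth order operator from functions to $\mathcal H$ which is nontrivial on flat structures.
* **(b)** Such an operator is obtained, with an explicit formula, by translating a second order operator with a particular non-normal tractor connection.

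The proof in [N] is the simplest I know of. It treats the torsion-free case first, derives nine curvature–torsion relations from the Bianchi identity (Lemma 4.1), and uses these in a long cancellation (Lemma 3.3). For type $(3,3)$, Slovák and Souček [SS] classify the strongly invariant operators.

**What is new.** We prove (a) in the following stronger form.

**Theorem 1.** *On any almost Grassmannian manifold of type $(p,q)$, with arbitrary torsion, let $\Theta f$ be the 3-form (4) below. Then $d\Theta f$ is independent of the Weyl connection. The operator $\pi\, d\,\Theta$ is therefore invariant. It has order four, and on flat structures it is a nonzero multiple of the nonstandard operator.*

The proof, in §3, uses no tractors, no Bianchi identity and no special symmetry of the torsion. I have not found the statement for general $(p,q)$ in the literature. The model for the argument is conformal geometry, where Branson and Gover [BG] factor the Paneitz operator through an operator on closed forms whose conformal change is a divergence.

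Section 4 is needed only for part (b). The construction there is Návrat's, and the new part is its short verification. A few coefficients in the formulas printed in [N] need correcting. We prove the corrected statement and list the changes at the end. No result of [N] is used in either proof.

## 2. Weyl connections

We use abstract indices, with a covector written $\alpha_a=\alpha^{A'}_A$. Primed indices belong to $E$. Brackets $[\ ]$ and $\operatorname{Alt}$ denote the alternating projection, and $\mathbf 1$ is the Kronecker symbol. The following facts are standard [ČS, §5.1], and our signs are those of [GS, §2].

The *Weyl connections* are the connections preserving the structure whose torsion is totally trace-free. They all have the same torsion $T$, and they form an affine space over the 1-forms $\Upsilon$. Let $\delta$ denote the derivative in the direction $\Upsilon$ on this space. An expression whose variation $\delta$ always vanishes is independent of the connection. Each Weyl connection has a Rho tensor $P_{ab}$, built from its curvature, and
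$$\delta\nabla_av^{C'}=-\Upsilon^{C'}_Av^{A'},\qquad \delta\nabla_av_C=-\Upsilon^{A'}_Cv_A,\qquad \delta P_{ab}=-\nabla_a\Upsilon_b.\tag{1}$$

The curvature is $R_{ab}=2\nabla_{[a}\nabla_{b]}-T_{ab}{}^e\nabla_e$. On $E$ and $F$ respectively, put
$$U_{ab}{}^{C'}_{D'}=R_{ab}{}^{C'}_{D'}-P^{A'C'}_{AB}\mathbf 1^{B'}_{D'}+P^{B'C'}_{BA}\mathbf 1^{A'}_{D'},\qquad
U_{ab}{}^{C}_{D}=R_{ab}{}^{C}_{D}+P^{A'B'}_{AD}\mathbf 1^{C}_{B}-P^{B'A'}_{BD}\mathbf 1^{C}_{A}.$$
If $\delta\nabla_a=\Gamma_a$, then $\delta R_{ab}=2\nabla_{[a}\Gamma_{b]}-T_{ab}{}^e\Gamma_e$. So (1) gives
$$\delta U_{ab}{}^{C'}_{D'}=\Upsilon^{C'}_R\,T_{ab}{}^R_{D'},\qquad \delta U_{ab}{}^{C}_{D}=-T_{ab}{}^C_{R'}\,\Upsilon^{R'}_D.\tag{2}$$

We normalise $d$ to be $\operatorname{Alt}\partial$ in coordinates. For a 2-form $\omega$ this means
$$d\omega=\operatorname{Alt}\big(\nabla_c\omega_{ab}-T_{ab}{}^e\omega_{ec}\big).\tag{3}$$

## 3. Proof of Theorem 1

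For a covariant 3-tensor $K$, define a 3-form by exchanging the first two primed indices and then alternating:
$$\langle K_{abc}\rangle=\operatorname{Alt}_{abc}K^{B'A'C'}_{A\;B\;C}.$$
The exchange commutes with $a\leftrightarrow b$, so $\langle K_{bac}\rangle=-\langle K_{abc}\rangle$.

Let $\alpha=df$. Write $\nabla_a\alpha_b=h_{ab}+\tau_{ab}$, where $h$ is symmetric and $\tau_{ab}=\frac12T_{ab}{}^e\alpha_e$. Put
$$\mu_{ab}=h^{B'A'}_{A\;B},\qquad
N_{abc}=-\tfrac12\big(\mu_{ae}T_{bc}{}^e+\alpha_aU_{bc}{}^{R'}_{R'}\big),\qquad
W_{abc}=\tfrac12\big(U_{ab}{}^{C'}_{R'}\alpha^{R'}_C+U_{ab}{}^R_C\,\alpha^{C'}_R\big),$$
and define
$$\boxed{\;\Theta f=\big\langle\nabla_a\mu_{bc}-P_{ab}\alpha_c-(P_{ac}+3P_{ca})\alpha_b-4N_{abc}+N_{cab}\big\rangle-3W_{[abc]}.\;}\tag{4}$$
We claim that
$$\delta\,\Theta f=3\,d\omega,\qquad\text{where }\ \omega_{ab}=\operatorname{Alt}_{ab}\big(\Upsilon^{B'}_A\alpha^{A'}_B\big).\tag{5}$$
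Since $d$ does not depend on the connection and $d^2=0$, this will show that $d\Theta f$ is invariant.

**The ingredients.** By (1), $\delta h_{ab}=-\Upsilon^{B'}_A\alpha^{A'}_B-\Upsilon^{A'}_B\alpha^{B'}_A$. Together with (2), this gives
$$\delta\mu_{ab}=-\Upsilon_a\alpha_b-\alpha_a\Upsilon_b,\qquad \delta N_{abc}=\Upsilon_a\tau_{bc},\qquad \delta W_{abc}=T_{ab}{}^e\omega_{ec}.\tag{6}$$

**The leading term.** Applying (1) to the four indices of $\mu$ gives
$$\delta(\nabla_a\mu_{bc})=\nabla_a\delta\mu_{bc}-\big(\Upsilon^{B'}_A\mu^{A'C'}_{BC}+\Upsilon^{A'}_B\mu^{B'C'}_{AC}\big)-\Upsilon^{C'}_A\mu^{B'A'}_{BC}-\Upsilon^{A'}_C\mu^{B'C'}_{BA}.$$
The sum in parentheses is symmetric in $a,b$, so $\langle\ \rangle$ kills it. After exchanging $A'$ and $B'$, the last two terms become
$$-\Upsilon^{C'}_Ah^{A'B'}_{CB}\qquad\text{and}\qquad-\Upsilon^{B'}_Ch^{C'A'}_{BA}.$$
These arise from $-\Upsilon^{B'}_Ah^{A'C'}_{BC}$ by the transpositions $b\leftrightarrow c$ and $a\leftrightarrow c$. Each therefore contributes $+\langle\Upsilon_ah_{bc}\rangle$, and
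$$\begin{aligned}
\delta\langle\nabla_a\mu_{bc}\rangle&=\big\langle2\Upsilon_ah_{bc}-\nabla_a(\Upsilon_b\alpha_c+\alpha_b\Upsilon_c)\big\rangle\\
&=\big\langle3\Upsilon_ah_{bc}+\Upsilon_a\tau_{bc}-\Upsilon_c\tau_{ab}-\alpha_c\nabla_a\Upsilon_b-\alpha_b\nabla_a\Upsilon_c\big\rangle .
\end{aligned}$$

**Comparison with $d\omega$.** By (3) and the Leibniz rule,
$$d\omega=\big\langle\Upsilon_ah_{bc}-\Upsilon_a\tau_{bc}+\alpha_b\nabla_c\Upsilon_a\big\rangle-\operatorname{Alt}(T_{ab}{}^e\omega_{ec}).$$
The Hessian $h$ thus drops out of the difference:
$$\begin{aligned}
\delta\langle\nabla_a\mu_{bc}\rangle-3d\omega={}&\big\langle-\alpha_c\nabla_a\Upsilon_b-\alpha_b(\nabla_a\Upsilon_c+3\nabla_c\Upsilon_a)+4\Upsilon_a\tau_{bc}-\Upsilon_c\tau_{ab}\big\rangle\\
&+3\operatorname{Alt}(T_{ab}{}^e\omega_{ec}).
\end{aligned}$$
By (1) and (6), the right side is, term by term, the variation of
$$\big\langle P_{ab}\alpha_c+(P_{ac}+3P_{ca})\alpha_b+4N_{abc}-N_{cab}\big\rangle+3W_{[abc]}.$$
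This proves (5).

**The symbol.** Only the first term of (4) has order three. So the fourth order symbol of $d\Theta$ at a covector $\xi$ is
$$\operatorname{Alt}_{eabc}\big(\xi_e\,\xi^{B'}_A\xi^{C'}_B\xi^{A'}_C\big).$$
Regard $\xi$ as a map $F\to E$ and tangent vectors $X_0,\dots,X_3$ as maps $E\to F$, and put $x_i=\xi X_i$. The symbol evaluated on the $X_i$ is the alternation of $\operatorname{tr}(x_0)\operatorname{tr}(x_3x_2x_1)$. If $\xi$ has rank two, we can arrange that $x_0,\dots,x_3$ are the following matrices, padded with zeros:
$$\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$
The value is then a nonzero multiple of $\operatorname{tr}(x_1[x_2,x_3])=2$.

The symbol is thus a nonzero $GL(E)\times GL(F)$-equivariant map $S^4T^*M\to\Lambda^4T^*M$. The Cauchy formulas [FH, Exercise 6.11] state that
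$$S^4T^*M=\bigoplus_{|\lambda|=4}\mathbb S_\lambda E\otimes\mathbb S_\lambda F^*,\qquad \Lambda^4T^*M=\bigoplus_{|\lambda|=4}\mathbb S_\lambda E\otimes\mathbb S_{\lambda^t}F^*.$$
The only self-conjugate partition of 4 is $(2,2)$, so $\mathcal H$ is the only common summand. Hence the symbol takes values in $\mathcal H$, and $\pi d\Theta$ has order four on every structure.

In an affine chart of the Grassmannian, with its flat Weyl connection, $\pi d\Theta f$ is a nonzero multiple of the $\mathcal H$-component of $\partial^4f$. This is the nonstandard operator. ∎

## 4. The description by translation

Now let $p=2$. Then $T^{A'B'}_{AB}{}^c$ is symmetric in $A'B'$ [GS, §2]. Let $\epsilon_{A'B'}$ be the tautological $\mathcal E[-1]$-valued skew form on $E$. Our conventions are $\epsilon^{A'B'}\epsilon_{B'C'}=\mathbf 1^{A'}_{C'}$ and $v_{B'}=v^{A'}\epsilon_{A'B'}$. In rank two, for $k\in\operatorname{End}E$,
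$$v^{B'A'}=v^{A'B'}+\epsilon^{A'B'}\epsilon_{R'S'}v^{R'S'},\qquad \epsilon(kv,w)+\epsilon(v,kw)=\operatorname{tr}(k)\,\epsilon(v,w).\tag{7}$$
Put $\Delta_{AB}=\epsilon_{A'B'}\nabla^{A'}_{[A}\nabla^{B'}_{B]}$. On functions the alternation is redundant, by the symmetry of $T$.

### The construction

We recall the cotractor bundle $\mathcal T^*$ [ČS, GS]. Its sections are pairs $v=(v_{C'},v_C)$ with $\delta v=(0,\Upsilon^{R'}_Cv_{R'})$. Its invariant connection and curvature are
$$\nabla^{\mathcal T}_av=\big(\nabla_av_{C'}-\mathbf 1^{A'}_{C'}v_A,\ \ \nabla_av_C+P^{A'R'}_{AC}v_{R'}\big),$$
$$\Omega_{ab}v=\big(T_{ab}{}^R_{C'}v_R-U_{ab}{}^{R'}_{C'}v_{R'},\ \ Q_{ab}{}^{R'}_Cv_{R'}-U_{ab}{}^R_Cv_R\big),$$
where $Q_{abc}=2\nabla_{[a}P_{b]c}-T_{ab}{}^eP_{ec}$.

Write a section $v$ of $\Lambda^2\mathcal T^*$ as $(\sigma,\nu_c,\rho_{CD})$, where $v_{C'D'}=\sigma\epsilon_{C'D'}$, $v_{CD'}=\frac12\nu_{CD'}$ and $v_{CD}=\rho_{CD}$. Then
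$$\delta(\sigma,\nu_c,\rho_{CD})=\big(0,\ 2\Upsilon_c\sigma,\ \Upsilon_{R'[C}\nu^{R'}_{D]}\big).\tag{8}$$
The construction uses four invariant objects.

1. *The splitting* $Sf=(0,\alpha_c,\frac12\Delta_{CD}f)\in\Lambda^2\mathcal T^*[-1]$, where $\alpha=df$. It obeys (8), because (1) gives $\delta\Delta_{CD}f=2\Upsilon_{R'[C}\alpha^{R'}_{D]}$.

2. *The operator* $\square_{AB}=\Delta_{AB}-\epsilon_{A'B'}P^{A'B'}_{[AB]}$ on $\mathcal E[-1]$, coupled to any fixed connection. By (1),
$$\delta(\nabla_a\nabla_b-P_{ab})=-\Upsilon_a\nabla_b-\Upsilon_b\nabla_a-\Upsilon^{B'}_A\nabla^{A'}_B-\Upsilon^{A'}_B\nabla^{B'}_A.$$
This is symmetric in $A'B'$, so $\square_{AB}$ is invariant.

3. *The first correction* $\Omega^\sharp_a$. Using Greek letters for cotractor indices, put $w_{C'\eta}=0$ and $w_{C\eta}=(\Omega^{A'R'}_{AC})_\eta{}^\zeta\,v_{R'\zeta}$. Define $(\Omega^\sharp_av)_{\gamma\eta}=w_{\gamma\eta}-w_{\eta\gamma}$. This uses only $\Omega$ and the invariant maps $F^*\to\mathcal T^*\to E^*$. With $V_{ac}=U^{R'A'}_{CA}{}^{C'}_{R'}$, its components are, by (7),
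$$\Omega^\sharp_av=\Big(0,\ \ T_{ac}{}^e\nu_e-2\big(V_{ac}+U_{ac}{}^{R'}_{R'}\big)\sigma,\ \ U^{A'R'}_{A[C}{}^R_{D]}\nu_{RR'}-2Q^{A'R'}_{A[CD]R'}\sigma\Big).$$

4. *The second correction* $C^\sharp_av=(0,\bar V_{ac}\sigma,Z_{aCD}\sigma)$, where
$$\bar V_{ac}=V_{(ac)},\qquad Y^{A'}_{ACD}=\nabla_{R'[C}\bar V^{R'A'}_{|A|D]},\qquad Z^{A'}_{ACD}=\tfrac12Y^{A'}_{ACD}-\tfrac32Y^{A'}_{[ACD]}.$$
Since $T$ is trace-free, (2) gives $\delta V=0$. Put $g_{CAD}=\Upsilon_{R'C}\bar V^{A'R'}_{AD}$ and $G_{ACD}=g_{[C|A|D]}$. By (1) and (7), the indices $R',A',A,D$ of $\bar V$ contribute in turn
$$\delta(\nabla_{R'C}\bar V^{R'A'}_{AD})=g_{CDA}+(g_{CAD}-g_{CDA})-g_{ADC}-g_{DCA}.$$
Hence
$$\delta Y=2G-3G_{[ACD]},\qquad\delta Z=G,\tag{9}$$
and the second equation is what (8) requires.

The invariant connection $\widetilde\nabla=\nabla^{\mathcal T}-\Omega^\sharp-4C^\sharp$ on $\Lambda^2\mathcal T^*$ is therefore
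$$\widetilde\nabla_a\begin{pmatrix}\sigma\\ \nu_c\\ \rho_{CD}\end{pmatrix}=\begin{pmatrix}\nabla_a\sigma-\frac12\nu_a\\ \nabla_a\nu_c-T_{ac}{}^e\nu_e+2\epsilon^{A'C'}\rho_{AC}+2(P_{ac}+J_{ac})\sigma\\ \nabla_a\rho_{CD}-(\Phi_a\nu)_{CD}+2L_{aCD}\,\sigma\end{pmatrix},\tag{10}$$
where
$$J_{ac}=U_{ac}{}^{R'}_{R'}-V_{ca},\qquad L_{aCD}=Q^{A'R'}_{A[CD]R'}-2Z_{aCD},$$
$$(\Phi_a\nu)_{CD}=P^{A'R'}_{A[C}\nu_{D]R'}+U^{A'R'}_{A[C}{}^R_{D]}\nu_{RR'}.$$
In particular, $\widetilde\nabla_bSf=(-\frac12\alpha_b,\ m_{bc},\ r_{bCD})$, with
$$m_{bc}=\nabla_c\alpha_b+\epsilon^{B'C'}\Delta_{BC}f,\qquad r_{bCD}=\tfrac12\nabla_b\Delta_{CD}f-(\Phi_b\alpha)_{CD}.\tag{11}$$
Let $\widetilde\square_{AB}$ be $\square_{AB}$ coupled to $\widetilde\nabla$.

**Theorem 2.** *For type $(2,n)$ and arbitrary torsion, the last slot of $\widetilde\square_{AB}Sf$ is*
$$\operatorname{Alt}_{AB}\ \epsilon_{A'B'}\Big(\nabla_ar_{bCD}-(\Phi_am_b)_{CD}-L_{aCD}\,\alpha_b-\tfrac12P_{ab}\Delta_{CD}f\Big).\tag{12}$$
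*Its projection to $\mathcal H$ is an invariant operator with nonzero leading part $\frac12\pi\Delta_{AB}\Delta_{CD}$.*

### Proof

Formula (12) is the last row of (10) applied to (11), together with the Rho term of $\square_{AB}$. The symbol of $\Delta_{AB}\Delta_{CD}$ is the square of the decomposable bivector $\epsilon_{A'B'}\xi^{A'}_A\xi^{B'}_B$. It lies in $\mathcal H$ and is nonzero when $\xi$ has rank two.

For invariance, it suffices to show that the middle slot of $\widetilde\square_{AB}Sf$ is totally skew in $A,B,C$. Indeed, by (8) the variation of the last slot then comes from $F^*\otimes\Lambda^3F^*=\mathbb S_{(2,1,1)}F^*\oplus\Lambda^4F^*$, which $\pi$ kills.

Fix a point $x$. Changing the connection by a form with $\Upsilon(x)=0$ and $\nabla\Upsilon(x)=P(x)$ leaves all slots at $x$ unchanged. So we may assume that $P(x)=0$, and hence $R=U$ at $x$. By (10), the middle slot at $x$, before alternation in $AB$, is
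$$\epsilon_{A'B'}\big(\nabla_am_{bc}-T_{ac}{}^em_{be}-J_{ac}\alpha_b\big)-2r^{C'}_{B\,AC}.$$
Put $y_{ABC}=U^{C'R'}_{AB}{}^R_C\,\alpha_{RR'}$, suppressing the free index $C'$. Substituting (11) and using that $T$ is trace-free, we get
$$\epsilon_{A'B'}\big(\nabla_a\nabla_c-T_{ac}{}^e\nabla_e-J_{ac}\big)\alpha_b+\nabla^{C'}_A\Delta_{BC}f+\nabla^{C'}_B\Delta_{CA}f+y_{BAC}-y_{BCA}.\tag{13}$$
The Ricci identity at $x$ reads
$$(\nabla_a\nabla_c-T_{ac}{}^e\nabla_e)\alpha_b=\nabla_c\nabla_a\alpha_b+U_{ac}{}^{B'}_{R'}\alpha^{R'}_B-U_{ac}{}^R_B\,\alpha^{B'}_R.$$
Contract it with $\epsilon_{A'B'}$. The first term on the right becomes $\nabla^{C'}_C\Delta_{AB}f$. The second becomes $\epsilon_{A'B'}J_{ac}\alpha_b$, by the second identity in (7). The third becomes $-y_{CAB}$. Thus (13) equals
$$\sum_{\text{cyclic in }A,B,C}\big(\nabla^{C'}_A\Delta_{BC}f-y_{ABC}\big)+2y_{(AB)C}.$$
Alternation in $AB$ kills the last term and makes the cyclic sum totally skew. ∎

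The operators of Theorems 1 and 2 have proportional symbols, so they agree up to a constant on flat structures. We do not claim that their lower order terms agree in general.

### Comparison with the printed formulas

Our (10) and (12) correspond to formulas (10) and (11) of [N]. There, $\bar V$ is written as $V$ and $U_{ac}{}^{R'}_{R'}$ as $-2P^{(A'C')}_{[AC]}$. These are rewritings for exact Weyl connections, and the proof does not need them. There are also two corrections.

* The correction $C^\sharp$ is printed with $Y$ in place of $Z$. By (9), that version is not invariant where $\bar V\ne0$. Accordingly, the coefficients $\mp2$ of the eighth and ninth terms of [N, (11)] should be $\mp1$.
* With the contracted primed indices placed as printed, expanding (12) gives the opposite sign for the fifth and seventh terms of [N, (11)].

Neither correction affects statement (a).
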